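# Recovering Information Costs from Choice Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent pays for information about an unknown state and then chooses from a menu. An analyst sees only how often each alternative is chosen. He observes no states, payoffs or prices, and he does not know the state space. We show that, when the alternatives are rich, paired comparisons identify the state space, the prior and state-dependent utility, and larger menus identify the cost of information, up to a common unit. The cost need not be smooth or posterior separable, and ties may be broken arbitrarily. A second theorem allows arbitrarily small stakes. When utility is an unknown continuous function of product characteristics, it identifies utility up to a linear change of coordinates, together with the cost of the information the agent acquires.

## 1. Introduction

Models of rational inattention (Sims 2003) explain behavior with two unobserved objects: what the agent gains from her actions, and what she pays to learn. Most of what is known about measuring one of these objects takes the other as given. If utility is known, choices observed state by state reveal the cost of information (Caplin and Dean 2015; Caplin, Dean, and Leahy 2022; Denti 2022). Lipnowski and Ravid (2022), henceforth LR, study the opposite direction. They show that a known cost places essentially no restriction on behavior in one menu, but that a known smooth cost lets the analyst recover utility and so predict behavior in other menus. Outside the laboratory, the analyst typically knows neither object, and does not see the state either. We ask whether he can still recover the model.

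Theorem 1 says he can. The alternatives form a set with no observable structure, and the data are unconditional choice frequencies. Suppose two models explain the same paired comparisons. Suppose also that, in each, payoffs are dense in some linear space and learning is feasible but not free. Then the two models have the same state space, the same prior and the same utility, up to relabeling states and the usual normalizations. If they also explain the same choices from larger menus, they assign the same cost to decision-relevant information. For smooth posterior-separable costs on finitely many states, with all payoff profiles available, paired comparisons alone determine behavior in every menu (Corollary 1). Thus, while one menu cannot refute a hypothesized cost, variation in menus refutes every wrong cost in this class, with no data on utility or states.

The argument starts from the pairs in which one alternative is always chosen. These reveal state-by-state dominance. Chains of nearly sure choices reveal the ranking by prior expected utility. We show that the two orders together determine a distance between alternatives, and the Mazur–Ulam theorem turns that distance into a linear structure. A comparison of small and large stakes then separates the prior from state-dependent utility.

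Theorem 1 uses unbounded stakes. Theorem 2 does not. There, alternatives are described by $k$ continuous characteristics, which may range over an arbitrarily small open set. If the true cost is locally quadratic, paired comparisons determine utility up to a linear map among all $k$-dimensional models, whatever their cost functions. Choices also determine the agent's posterior expected payoffs and what she spends on information.

The closest result is due to Lin (2022), who identifies taste, prior and information cost from unconditional choice frequencies. His alternatives are acts, so the analyst knows the state space and what each alternative delivers in each state. Our contribution is to recover that structure from choice. Once we have it, we obtain the cost by an envelope and duality argument of the kind used by Lu (2016), de Oliveira et al. (2017), Caplin et al. (2020) and Lin (2022). Ergin and Sarver (2010) obtain subjective states and contemplation costs from preferences over menus of lotteries, where mixing supplies the linear structure. Lu (2019) separates beliefs from state-dependent utility using random choice over acts under different information. In econometrics, Csaba (2018), Kristensen and Zhu (2026) and Wang (2026) identify rational inattention models using observed shifters of payoffs or costs, the last two under mutual information. Allen and Rehbeck (2019) use good-specific regressors to identify perturbed utility models. Theorem 1 uses no covariates, and Theorem 2 uses only their topology.

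In spirit, our results are vector-valued versions of Debreu's (1958) recovery of cardinal utility from paired comparisons. The idea that a map preserving the translates of a set must be affine goes back to Zeeman (1964) and Alexandrov (1970). Our dominance relation is the trace construction of Luce (1956), and our use of the Cramér–Wold device follows Ichimura and Thompson (1998).

## 2. Model

Let $X$ be a set of **alternatives**. A **menu** is a nonempty finite subset of $X$.

***Primitives.*** A **model** is a tuple $M=(\Omega,\mu_0,u,C)$. The state space $\Omega$ is compact metric, and the prior $\mu_0$ has full support. We write $\mathbb E$ for expectation under $\mu_0$. Each alternative $a$ has a utility $u_a$ in the space $\mathcal C(\Omega)$ of continuous functions. The supremum norm is $\|\cdot\|$, real numbers also denote constant functions, and $x\gg y$ means $x>y$ in every state.

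An information policy is a distribution $p$ of posteriors with mean $\mu_0$. The cost $C$ maps policies into $[0,\infty]$. It is convex, lower semicontinuous, monotone in the Blackwell order $\succeq$, and zero at the uninformative policy $\delta_{\mu_0}$.

***Choice.*** A **rule** $s=(s_a)_{a\in B}$ gives the probability of each alternative in menu $B$ in each state. Viewed as a signal, it generates a policy $p^s$. Let $\kappa(s)=C(p^s)$. By LR (Lemmas 1 and 2), $\kappa(s)$ is the least cost of implementing $s$, and $\kappa$ is convex and weak* lower semicontinuous. The value of a list of payoffs $x=(x_1,\dots,x_n)$ is therefore

$$V(x)=\max_s\Big\{\sum_i\mathbb E[x_is_i]-\kappa(s)\Big\}=\max_p\Big\{\int f_x\,dp-C(p)\Big\},\qquad f_x(\mu):=\max_i\int x_i\,d\mu. \tag{1}$$

***Data.*** The analyst observes the frequency $\rho(a\mid B)$ with which $a$ is chosen from $B$. A model **rationalizes** $\rho$ on $B$ if some optimal rule $s$ has $\mathbb E s_a=\rho(a\mid B)$ for all $a\in B$. The way ties are broken may differ across menus. The **paired comparisons** are $P(a,b)=\rho(a\mid\{a,b\})$, with $P(a,a)=1/2$.

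Adding one function of the state to every utility does not affect choice. We therefore fix $o\in X$ and normalize $u_o=0$. Throughout, $L\subseteq\mathcal C(\Omega)$ is a closed subspace containing the constants and all the $u_a$. A second model is written $M'=(\Omega',\mu_0',v,C')$, with $v_o=0$, and primes mark the objects derived from it.

## 3. Sure Choices

Let $F_1(x)$ be the set of frequencies $\mathbb E s_1$ over rules that are optimal for $x$. For pairs, only the payoff difference $z$ matters. We identify a binary rule with the probability $s:\Omega\to[0,1]$ of the first alternative, and write

$$G(z)=V(z,0),\qquad F(z)=F_1(z,0).$$

A model rationalizes the paired comparisons exactly when $P(a,b)\in F(u_a-u_b)$ for all $a,b$. Our main tool is the set

$$K=\{z\in L:\ \mathbb E[zs]+\kappa(s)\ge0\text{ for every binary rule }s\}.$$

It consists of the payoff differences at which the agent is willing to take the first alternative without learning anything. Under mutual information, for instance, $K=\{z:\mathbb Ee^{-z}\le1\}$ (Caplin, Dean, and Leahy 2019).

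**Lemma 1.**

(i) *$V$ is convex and Lipschitz, and $F_1$ has a closed graph. Each element of $F_1(x)$ is a subgradient at $t=0$ of $t\mapsto V(x_1+t,x_2,\dots,x_n)$.*

(ii) *$K$ is closed and convex, contains $0$, lies in $\{z:\mathbb Ez\ge0\}$, and is closed under adding nonnegative elements of $L$. We have $1\in F(z)$ if and only if $z\in K$, and $0\in F(z)$ if and only if $-z\in K$. If $z\gg w$ for some $w\in K$, then $F(z)=\{1\}$ and $F(-z)=\{0\}$.*

(iii) *If $q\in F(z)$, then $\mathbb Ez\ge-(1-q)\|z\|$.*

By part (ii), the relation $P(a,b)=1$ reveals whether $u_a-u_b\in K$, except on the boundary of $K$.

## 4. Knowing Neither Costs nor Benefits: An Identification Result

We use three assumptions.

**Assumption A1.** The set $\{u_a:a\in X\}$ is dense in $L$. Moreover, $|\Omega|>1$ and $L$ separates the points of $\Omega$.

**Assumption A2.** The binary rules of finite cost are weak* dense in the set of binary rules.

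**Assumption A3.** At least one of the following holds.

(i) $L$ is finite dimensional, and $C(p)>0$ for all $p\ne\delta_{\mu_0}$.

(ii) For each open set $O$ of beliefs containing $\mu_0$, some $\theta>0$ satisfies $C(p)\ge\theta\,(1-p(O))$ for all $p$.

Assumption A1 is richness. Its separation clause only merges states that no payoff distinguishes. It holds if every payoff profile is approximated by some alternative, so that $L=\mathcal C(\Omega)$. It also holds in the random-coefficient specification $u_a(\omega)=w_a+x_a\cdot\omega$, if the unobserved vectors $(w_a,x_a)$ are dense in Euclidean space. In either case $X$ may be countable.

Assumptions A2 and A3 say that learning is feasible but not free. With finitely many states, both hold if $C$ is strictly monotone and finite on finite-support policies, two conditions that LR use. They also hold for log-likelihood ratio costs with positive coefficients (Pomatto, Strack, and Tamuz 2023). On any state space, A3(ii) holds for a posterior-separable cost $C(p)=\int c\,dp$ whenever $c\ge0$ is lower semicontinuous and vanishes only at the prior. Mutual information satisfies both A2 and A3(ii).

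**Lemma 2.** *Under A2 and A3, the following hold for $z\in L$.*

(i) *If $nz\in K$ for every positive integer $n$, then $z\ge0$.*

(ii) *If $\mu_0(z=0)=0$ and $q_n\in F(nz)$, then $q_n\to\mu_0(z>0)$.*

(iii) *If $z_n\to z$ in $L$, $\mathbb Ez>0$ and $q_n\in F(z_n/n)$, then $q_n\to1$. Under A3(ii), $q_n=1$ for all large $n$.*

When $L\neq\mathcal C(\Omega)$, some information is useless in every menu. Write $q\succeq_Lp$ if $\int f_x\,dq\ge\int f_x\,dp$ for every finite list $x$ from $L$, and define the **effective cost**

$$C_L(p)=\min\{C(q):q\succeq_Lp\}.$$

Replacing $C$ by $C_L$ leaves $V$ unchanged on $L$, and optimal rules remain optimal. So the effective cost is the most that choice can reveal. If $L=\mathcal C(\Omega)$, then $C_L=C$.

**Theorem 1.** *Suppose $M$ and $M'$ satisfy A1–A3 and rationalize the same paired comparisons. Then there are a homeomorphism $h:\Omega\to\Omega'$ and a number $\alpha>0$ such that*

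$$\mu_0'=\mu_0\circ h^{-1}\qquad\text{and}\qquad v_a\circ h=\alpha u_a\quad\text{for every }a\in X.$$

*Identify the two state spaces through $h$.*

(i) *If the models rationalize the same choices on all menus, then $C'_L=\alpha C_L$.*

(ii) *If $L=\mathcal C(\Omega)$ and the models rationalize the same choices on menus of size at most $n$, then $C'(p)=\alpha C(p)$ for every $p$ with at most $n$ posteriors.*

For intuition, say that $a$ dominates $b$ if $a$ surely beats everything that $b$ surely beats. By Lemma 2(i), this is state-by-state dominance, up to ties. By Lemma 2(iii), an alternative with higher prior expected utility can be reached from a worse one by many small steps, each taken with probability near one. Thus the data reveal both dominance and the prior ranking.

Now consider the worst alternative, in the prior ranking, among those that dominate both $a$ and $b$. The amount by which its expected utility exceeds theirs is a norm of $u_a-u_b$. The data reveal this amount only ordinally. However, distances must add along line segments in both models, and this forces the two scales to be proportional. The map $u_a\mapsto v_a$ is then an isometry up to scale, and hence linear.

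A linear map could still trade a state's probability against the stakes in that state. Small stakes reveal only the product of the two. At large stakes the agent learns which alternative is better, so choice frequencies reveal probabilities on their own.

**Corollary 1.** *In Theorem 1, suppose $\Omega$ is finite, $L=\mathbb R^\Omega$, and both costs are posterior separable with integrands differentiable at the prior. Then agreement on paired comparisons implies $C'=\alpha C$. In particular, the models have the same optimal rules in every menu.*

LR's subset predictions take a known cost and state-dependent choice from a large menu, and deduce choice from smaller menus. Corollary 1 deduces state-dependent choice in every menu from unconditional choice in pairs, with the cost unknown.

## 5. Bounded Stakes

We now drop A1–A3. Let $X$ be a connected $k$-dimensional manifold without boundary, where $k\ge2$. An open box of product characteristics is an example. Call a model **$k$-dimensional** if $a\mapsto u_a$ is continuous and injective and $\dim L\le k$. Any model with at most $k$ states and a continuous injective utility qualifies. No characteristic is assumed to act as a price.

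By invariance of domain, $\dim L=k$ and $u$ is a homeomorphism onto an open subset of $L$. This subset may be arbitrarily small.

Let $d(\mu)=\max\{|\int x\,d\mu-\mathbb Ex|:x\in L,\ \|x\|\le1\}$ measure how far a posterior is from the prior.

**Assumption A4.** Some $A\ge2$ satisfies the following.

(i) $C(p)\ge A^{-1}\int d(\mu)^2\,p(d\mu)$ for all $p$.

(ii) $\kappa(\frac12+y)\le A\|y\|^2$ for all $y\in L$ with $\mathbb Ey=0$ and $\|y\|\le1/A$.

Mutual information satisfies A4, by Pinsker's inequality and the $\chi^2$ upper bound on relative entropy. With finitely many states, so does any posterior-separable cost whose integrand is twice continuously differentiable near the prior, with a positive definite Hessian there.

**Lemma 3.** *Under A4 and $\dim L<\infty$, there are constants $0<\underline m<\overline m$ such that, for every $t\in\mathbb R$ and every sufficiently small $y\in L$ with $\mathbb Ey=0$,*

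$$t\ge\overline m\|y\|^2\ \Longrightarrow\ t+y\in K\ \Longrightarrow\ t\ge\underline m\|y\|^2 .$$

**Theorem 2.** *Suppose $M$ and $M'$ are $k$-dimensional and rationalize the same paired comparisons, and $M$ satisfies A4. Then there are a linear bijection $T:L\to L'$ and a number $\alpha>0$ such that*

$$v_a=Tu_a\ \text{ for all }a\in X,\qquad T1=\alpha,\qquad \mathbb E'[Tz]=\alpha\,\mathbb Ez\ \text{ for all }z\in L.$$

*Suppose the models also rationalize the same choices on menus of size at most $n$. Then each alternative has a neighborhood in which every such menu $B$ satisfies*

$$V'\big((v_a)_{a\in B}\big)=\alpha V\big((u_a)_{a\in B}\big). \tag{2}$$

*If $u(X)$ is closed under adding constants, then (2) holds for all menus of size at most $n$.*

The cost $C'$ is not required to satisfy any of A2–A4. With bounded stakes, the agent may never come close to learning the state, so the theorem makes no claim about $\Omega$ itself. It does determine her posterior expected payoffs and her spending.

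**Corollary 2.** *Among the menus covered by (2), for Lebesgue-almost every list of payoffs, all optimal rules $s$ in $M$ and $s'$ in $M'$ satisfy*

$$\mathbb E'[v_c\,s'_a]=\alpha\,\mathbb E[u_c\,s_a]\quad(a\in B,\ c\in X),\qquad \kappa'(s')=\alpha\kappa(s).$$

Dominance cannot be read from bounded data as before, so the proof relies on the curvature of $K$. By Lemma 3, $K$ resembles a paraboloid near zero. Consider the alternatives with a given prior expected utility. Two of them are close exactly when a slightly better alternative surely beats both. Counting steps between close alternatives recovers a norm on this set, and hence its affine structure. The frequencies strictly between zero and one then reveal which direction represents a sure payment.

## 6. Discussion

***Unobserved Heterogeneity.*** Suppose finitely many types share states, prior and utility, but have costs $C_j$ and population weights $w_j$. Define

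$$C(p)=\min\Big\{\sum_jw_jC_j(p_j):\sum_jw_jp_j\succeq p\Big\}.$$

Its value function is $\sum_jw_jV_j$. The average of the types' optimal rules attains this value, because averaging rules garbles information. So $C$ rationalizes the population's market shares. Assumptions A2 and A3(i) pass from the $C_j$ to $C$. When $L$ is finite dimensional, Theorem 1 therefore applies to aggregate data.

***More Characteristics than Payoff Dimensions.*** In Theorem 2, injectivity can be replaced by requiring that $u$ and $v$ be continuous open maps into finite-dimensional spaces $L$ and $L'$, each containing a nonconstant function, with both costs satisfying A4. Indeed, suppose $u_a-u_b\in K$ but $v_a-v_b\notin K'$. Then some $c$ near $a$ has $u_c\gg u_a$ and $v_c-v_b\notin K'$, contradicting Lemma 1(ii). The same holds with the models exchanged. Since $K\cap-K=\{0\}$ by Lemma 3, and likewise for $K'$, the map $v\circ u^{-1}$ is again a homeomorphism between connected open sets. This is all that the proof uses.

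***Why the Assumptions Are Needed.*** If states are finite and information is free, applying a different increasing bijection to payoffs in each state leaves choice unchanged. So A3 cannot be dropped. Next, split each state into two equally likely copies that cannot be told apart at finite cost, and assign them payoffs $u_a(\omega)\pm\xi_a(\omega)$. Choice is unchanged whatever $\xi$ is. So neither A2 in Theorem 1 nor the dimension bound in Theorem 2 can be dropped.

***Scope.*** Both theorems concern exact frequencies on infinitely many alternatives, and both establish uniqueness within a class of models. In particular, Theorem 1 imposes richness on both candidate models. We do not provide finite-sample rates or an axiomatization.

## A. Proof Appendix

We use two facts about real normed spaces. A surjective isometry between two such spaces is affine (Mazur and Ulam 1932). A surjective isometry between closed balls of two such spaces is the restriction of an affine map (Mankiewicz 1972).

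### A.1. Section 3 Proofs

**Proof of Lemma 1.** (i) The function $V$ is a maximum of uniformly Lipschitz affine functions. Suppose $x^j\to x$ and $s^j$ is optimal for $x^j$. Along a subsequence, $s^j$ converges weak* to some rule $s$. Expected payoffs converge and $\kappa$ is lower semicontinuous, so $s$ is optimal for $x$. Hence $F_1$ has a closed graph. The subgradient inequality follows by holding an optimal rule fixed as $t$ varies.

(ii) Constant rules are free, and $\kappa(1-s)=\kappa(s)$. Thus $\mathbb E[zs]+\kappa(s)$ is the loss from using $1-s$ instead of the constant rule $1$. It follows that $1\in F(z)$ exactly when $z\in K$. If $z\ge w+\varepsilon$ with $w\in K$ and $\varepsilon>0$, the loss is at least $\varepsilon\mathbb Es$, so $F(z)=\{1\}$. Exchanging the two alternatives gives $F(-z)=1-F(z)$. The other claims follow directly from the definition of $K$.

(iii) An optimal $s$ does at least as well as the constant rule $0$, so $\mathbb E[zs]\ge0$. Hence $\mathbb Ez\ge\mathbb E[z(1-s)]\ge-\|z\|(1-\mathbb Es)$. ∎

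### A.2. Section 4 Proofs

**Proof of Lemma 2.** (i) Each finite-cost $s$ has $\mathbb E[zs]\ge-\kappa(s)/n$ for all $n$, so $\mathbb E[zs]\ge0$. By A2 this holds for every $s$. Thus $z\ge0$ almost surely, and everywhere by continuity and full support.

(ii) Let $s_n$ be optimal for $nz$. Then $\mathbb E[zs_n]\ge\mathbb E[zs]-\kappa(s)/n$ for every $s$. By A2, $\mathbb E[zs_n]\to\mathbb Ez^+$, which says $\mathbb E[\,|z|\,|s_n-\mathbf 1_{z>0}|\,]\to0$. Since $z\ne0$ almost surely, $s_n\to\mathbf 1_{z>0}$ in probability.

(iii) Suppose A3(i) holds, and let $s_n$ be optimal for $z_n/n$. Comparison with the constant rule $1$ gives

$$0\le n\kappa(s_n)\le\mathbb E[z_ns_n]-\mathbb Ez_n\le2\|z_n\|.$$

Any weak* cluster point $s$ therefore has $\kappa(s)=0$ and $\mathbb E[zs]\ge\mathbb Ez$. The first property makes $s$ constant, and the second then makes it $1$.

Suppose A3(ii) holds. Choose $\varepsilon>0$ so that $w=z-\varepsilon$ has $\mathbb Ew>0$, and apply the assumption to $O=\{\mu:\int w\,d\mu>0\}$. Take any $s$ with $\mathbb Es>0$. If the posterior after choosing the first alternative lies in $O$, then $\mathbb E[ws]\ge0$. Otherwise $\kappa(s)\ge\theta\,\mathbb Es$. Hence $w/n\in K$ whenever $n\ge\|w\|/\theta$. For large $n$ we have $z_n/n\gg w/n$, and Lemma 1(ii) applies. ∎

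**Proof of Theorem 1.** The hypotheses are symmetric in the two models, so each step below also holds with the models exchanged.

*Step 1: If $u_a\gg u_b$, then $v_a\ge v_b$.*

Suppose $z=v_a-v_b$ is not nonnegative. By Lemma 2(i), and since $0\in K'$, some nonnegative integer multiple $w$ of $z$ has $w\in K'$ and $w+z\notin K'$. As $K'$ is closed, A1 supplies an alternative $c$ with $v_b-v_c\gg w$ and $v_a-v_c\notin K'$.

By Lemma 1(ii) in $M'$, we have $P(b,c)=1$ and $P(a,c)<1$. In $M$, the first fact gives $u_b-u_c\in K$. Since $u_a-u_c\gg u_b-u_c$, we get $P(a,c)=1$, a contradiction.

*Step 2: No $a,b$ have $\mathbb Eu_a>\mathbb Eu_b$ and $\mathbb E'v_a<\mathbb E'v_b$.*

This claim is symmetric in the models. We may therefore assume that either $M$ satisfies A3(ii), or both $L$ and $L'$ are finite dimensional.

Let $\mathbb Eu_a>\mathbb Eu_b$. Choose $\varepsilon>0$ so that $z=u_a-u_b-3\varepsilon$ has $\mathbb Ez>0$, and set $\ell=\|z\|+1$. For large $n$, let $m=\lfloor\varepsilon n/\ell\rfloor-1$. For $0\le i\le n$ and $0\le j\le m+1$, choose an alternative $c_{ij}$ whose utility in $M$ is within $n^{-2}$ of

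$$u_b+\varepsilon+\frac{iz+j\ell}{n}.$$

Write $u_{ij}$ and $v_{ij}$ for its utilities in the two models. Since $u_{0j}\gg u_b$ and $u_a\gg u_{nj}$, Step 1 gives $v_{0j}\ge v_b$ and $v_a\ge v_{nj}$.

Each $n(u_{i+1,j}-u_{ij})$ is within $2/n$ of $z$. By Lemma 2(iii),

$$\eta_n:=\max_{i<n,\,j}\,[1-P(c_{i+1,j},c_{ij})]\longrightarrow0.$$

Applying Lemma 1(iii) in $M'$ and summing over $i$ gives, for every $j$,

$$\mathbb E'v_a-\mathbb E'v_b\ge-\eta_nS_j,\qquad S_j:=\sum_{i<n}\|v_{i+1,j}-v_{ij}\|. \tag{3}$$

If $M$ satisfies A3(ii), then $\eta_n=0$ for large $n$, and we are done.

Otherwise $L'$ is finite dimensional, so some $A'$ has $\|w\|\le A'\,\mathbb E'|w|$ for all $w\in L'$. For $1\le j\le m$ and $n\geq 3$, both $u_{ij}$ and $u_{i+1,j}$ lie strictly between $u_{i,j-1}$ and $u_{i,j+1}$. By Step 1,

$$|v_{i+1,j}-v_{ij}|\le v_{i,j+1}-v_{i,j-1}.$$

Fix alternatives $\bar c$ and $\underline c$, independent of $n$, whose utilities in $M$ lie strictly above and strictly below all the $u_{ij}$. The sum over $j$ telescopes, and Step 1 yields

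$$\sum_{j=1}^mS_j\le2nA'\,\mathbb E'[v_{\bar c}-v_{\underline c}].$$

Since $n/m$ is bounded, so is $\min_jS_j$. Letting $n\to\infty$ in (3) proves the claim.

*Step 3: The two models induce proportional distances.*

For $z\in L$, define

$$N(z)=\inf\{\mathbb Ew:\ w\in L,\ w\ge z,\ w\ge0\}.$$

This function is sublinear and 1-Lipschitz. It satisfies $N(z)\ge\mathbb Ez^+$ and $N(z)-N(-z)=\mathbb Ez$. By A1,

$$J(a,b):=\mathbb Eu_b+N(u_a-u_b)=\inf\{\mathbb Eu_c:\ u_c\gg u_a,\ u_c\gg u_b\}.$$

Let $g(t)=\inf\{\mathbb E'v_c:\mathbb Eu_c>t\}$. By Step 2 and A1, $g$ is real valued. It is nondecreasing and right continuous, and we write $g_-$ for its left limits. We claim

$$g_-(\mathbb Eu_c)\le\mathbb E'v_c\le g(\mathbb Eu_c),\qquad g_-(J(a,b))\le J'(a,b)\le g(J(a,b)). \tag{4}$$

The first pair of inequalities follows from the definition of $g$ and Step 2. For the last inequality, take $t>J(a,b)$ and an alternative $c$ with $u_c\gg u_a,u_b$ and $\mathbb Eu_c<t$. Step 1 gives $v_c\ge v_a,v_b$, so $J'(a,b)\le\mathbb E'v_c\le g(t)$. Now let $t$ decrease to $J(a,b)$. For the remaining inequality, any $c$ with $v_c\gg v_a,v_b$ has $u_c\ge u_a,u_b$. Hence $\mathbb Eu_c\ge J(a,b)$, and so $\mathbb E'v_c\ge g_-(J(a,b))$.

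Next we show that $g$ is affine. Since $L$ contains a nonconstant function, some $z\in L$ has $\mathbb Ez=0$ and $N(z)=1$. Let $t$ be a continuity point of $g$, and let $r_1,r_2>0$. Choose sequences of alternatives $a_0,a_1,a_2$ whose utilities in $M$ converge to $t$, to $t+r_1z$, and to $t+(r_1+r_2)z$. Subadditivity of $N'$ gives

$$J'(a_2,a_0)+\mathbb E'v_{a_1}\le J'(a_2,a_1)+J'(a_1,a_0).$$

Using (4) and taking limits,

$$g_-(t+r_1+r_2)+g(t)\le g(t+r_1)+g(t+r_2).$$

Replacing $r_1$ by $r_1+\varepsilon$ and letting $\varepsilon\downarrow0$, we obtain

$$g(t+r_1+r_2)+g(t)\le g(t+r_1)+g(t+r_2). \tag{5}$$

Let $r_2\downarrow0$ while holding $r=r_1+r_2$ fixed. Then $g(t+r)\le g_-(t+r)$. Continuity points of $g$ are dense, so $g$ is continuous everywhere. Consequently (5) holds for every $t$, and (4) holds with equality.

Exchanging the models gives a continuous function $\tilde g$ that satisfies (5) and $\mathbb Eu_c=\tilde g(\mathbb E'v_c)$. By density, $\tilde g=g^{-1}$. Thus the increasing bijection $\gamma(r)=g(t+r)-g(t)$ of $\mathbb R_+$ is subadditive, and so is its inverse. Subadditivity of the inverse makes $\gamma$ superadditive. Hence $\gamma$ is additive, and therefore linear. As $t$ is arbitrary and $g(0)=0$, we conclude that $g(t)=\alpha t$ for some $\alpha>0$. By (4),

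$$\mathbb E'v_a=\alpha\mathbb Eu_a,\qquad N'(v_a-v_b)=\alpha N(u_a-u_b). \tag{6}$$

*Step 4: The utilities are linearly related.*

The formula $\|z\|_*=N(z)+N(-z)$ defines a norm on $L$, with $\mathbb E|z|\le\|z\|_*\le2\|z\|$. By (6), $u_a\mapsto v_a/\alpha$ is a well-defined isometry between dense subsets of $(L,\|\cdot\|_*)$ and $(L',\|\cdot\|'_*)$. It extends to a surjective isometry of the completions that fixes $0$. By the Mazur–Ulam theorem, the extension is linear.

Hence there is a linear bijection $T:\operatorname{span}u(X)\to\operatorname{span}v(X)$ with $Tu_a=v_a$. It satisfies $\|Tz\|'_*=\alpha\|z\|_*$ and $\mathbb E'Tz=\alpha\mathbb Ez$. Now $z\ge0$ holds exactly when $N(-z)=0$, that is, when $\|z\|_*=\mathbb Ez$. So $T$ and $T^{-1}$ preserve order.

Choose $a$ with $u_a\ge1$. From $-\|z\|u_a\le z\le\|z\|u_a$ we get $\|Tz\|\le\|v_a\|\,\|z\|$. The same argument bounds $T^{-1}$. Therefore $T$ extends to a continuous linear order isomorphism $L\to L'$, with $\mathbb E'Tz=\alpha\mathbb Ez$ throughout.

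*Step 5: States and prior.*

We have $P(a,o)\in F(u_a)\cap F'(Tu_a)$ for every $a$. By density and Lemma 1(i), $F(z)\cap F'(Tz)\ne\varnothing$ for every $z\in L$.

Let $\beta=T^{-1}1$. Since $T1\le\|T1\|$, we have $1\le\|T1\|\beta$, so $\beta\gg0$. Fix $z\in L$, and apply Lemma 2(ii) to $z-t\beta$ in $M$ and to $Tz-t$ in $M'$. For all but countably many $t$,

$$\mu_0(z/\beta>t)=\mu_0'(Tz>t).$$

So $z/\beta$ and $Tz$ have the same distribution. In particular, $\mathbb E[z/\beta]=\mathbb E'Tz=\alpha\mathbb Ez$. Taking $z=\beta$ and $z=1$ gives $\mathbb E[\beta]\,\mathbb E[1/\beta]=1$. By the equality case of Jensen's inequality, $\beta$ is constant, and hence equal to $1/\alpha$. Thus $z$ and $Tz/\alpha$ have the same distribution for every $z\in L$.

Let $(z_j)$ be a dense sequence in $L$. The maps $Z=(z_j)_j$ on $\Omega$ and $Z'=(Tz_j/\alpha)_j$ on $\Omega'$ are continuous injections into $\mathbb R^{\mathbb N}$, by A1. By linearity and the Cramér–Wold theorem, they have the same distribution. Because the state spaces are compact and the priors have full support, the support of this distribution equals both $Z(\Omega)$ and $Z'(\Omega')$.

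Then $h=(Z')^{-1}\circ Z$ is a homeomorphism carrying $\mu_0$ to $\mu_0'$, and $(Tz)\circ h=\alpha z$ for all $z\in L$. This proves the first assertion.

*Step 6: Costs.*

Identify the state spaces, and divide $v$ and $C'$ by $\alpha$, so that $v=u$. Suppose the models agree on menus of size at most $n$. We show by induction that $V=V'$ on $L^m$ for $m\le n$. For $m=1$, both equal $\mathbb Ex_1$.

Let $m\ge2$. Any $x\in L^m$ is a limit of payoff lists of $m$ distinct alternatives, so $F_1(x)\cap F_1'(x)\ne\varnothing$. Hence the convex functions

$$t\mapsto V(x_1+t,x_2,\dots,x_m)\qquad\text{and}\qquad t\mapsto V'(x_1+t,x_2,\dots,x_m)$$

share a subgradient at every $t$, and so differ by a constant. When $x_1+t\le x_2$, the first entry can be deleted in (1). The constant is therefore zero by induction.

For part (ii), the Fenchel–Moreau theorem says that $\kappa$, on rules with $n$ actions, is the convex conjugate of $V$ on $L^1(\mu_0)^n$. Since $V$ is continuous in the $L^1$ norm and $\mathcal C(\Omega)$ is dense, $\kappa=\kappa'$ on these rules. Every policy with at most $n$ posteriors equals $p^s$ for such a rule.

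For part (i), the functions $f_x$, with $x$ a finite list from $L$, form a convex cone. The expression $C(q)+\int f_x\,d(p-q)$ is convex and lower semicontinuous in $q$, which ranges over a compact convex set. It is affine and continuous in $f_x$, or else identically infinite. Sion's (1958) minimax theorem, applied to its arctangent, gives

$$\sup_x\Big\{\int f_x\,dp-V(x)\Big\}=\min_q\sup_x\Big\{C(q)+\int f_x\,d(p-q)\Big\}=C_L(p).$$

Thus $V=V'$ implies $C_L=C'_L$. Finally, if $L=\mathcal C(\Omega)$, the $f_x$ are uniformly dense among continuous convex functions of the belief. Then $\succeq_L$ is the Blackwell order, and $C_L=C$. ∎

**Proof of Corollary 1.** Write $C(p)=\int c\,dp$, and subtract from $c$ its tangent plane at $\mu_0$. Fix a belief $\mu$. For small $\varepsilon$, the policy with weight $\varepsilon$ on $\mu$ and the remaining weight on $(\mu_0-\varepsilon\mu)/(1-\varepsilon)$ costs $\varepsilon c(\mu)+o(\varepsilon)$. So the costs of binary policies determine $c$. The same is true for $C'$, and Theorem 1(ii) with $n=2$ completes the proof. ∎

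### A.3. Section 5 Proofs

Let $H=\{y\in L:\mathbb Ey=0\}$, and define the slices $K_r=\{y\in H:r+y\in K\}$. Define $H'$ and $K'_r$ in the same way. By Lemma 1(ii), slices with $r\ge0$ are closed, convex and contain $0$. Each slice lies in the interior of every higher slice.

**Proof of Lemma 3.** Take a binary rule $s$ with $\mathbb Es>0$, and let $\mu$ be the posterior after choosing the first alternative. By A4(i),

$$\mathbb E[(t+y)s]+\kappa(s)\ge\mathbb Es\,\big(t-\|y\|d(\mu)+d(\mu)^2/A\big)\ge\mathbb Es\,\big(t-A\|y\|^2/4\big).$$

This proves the first implication.

For the second, choose $e>0$ with $\mathbb Ey^2\ge e\|y\|^2$ on $H$, and let $\theta=e/(2A)$. If $t+y\in K$ and $y$ is small, the rule $s=\frac12-\theta y$ and A4(ii) give

$$t/2\ge\theta\,\mathbb Ey^2-A\theta^2\|y\|^2\ge\theta e\|y\|^2/2.\qquad∎$$

By Lemma 3 and convexity, for small $r>0$ the slice $K_r$ contains the ball of radius $\sqrt{r/\overline m}$ around $0$, and lies in the ball of radius $\sqrt{r/\underline m}$.

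**Proof of Theorem 2.** Let $D=u(X)$. The map $\varphi=v\circ u^{-1}$ is a homeomorphism from the connected open set $D\subseteq L$ onto an open subset of $L'$, with $\varphi(0)=0$.

*Step 1: For $x,\hat x\in D$, we have $x-\hat x\in K$ if and only if $\varphi(x)-\varphi(\hat x)\in K'$.*

Suppose $x-\hat x\in K$. For small $\varepsilon>0$, the alternative with payoff $x+\varepsilon$ is surely chosen over the one with payoff $\hat x$. Hence $\varphi(x+\varepsilon)-\varphi(\hat x)\in K'$. Now let $\varepsilon\downarrow0$. The converse is symmetric.

*Step 2: Locally, $\varphi$ preserves the level sets of prior expected utility.*

Fix a point of $D$ and a neighborhood $W=I+U\subseteq D$ of it, where $I$ is an open interval and $U$ is an open ball in $H$. Suppose $x,\hat x\in W$ and $\mathbb Ex>\mathbb E\hat x$. By Lemma 3, $(x-\hat x)/n\in K$ for large $n$. Apply Step 1 to $n$ equal steps along the segment between the two points. Since $\mathbb E'\ge0$ on $K'$, we get $\mathbb E'\varphi(x)\ge\mathbb E'\varphi(\hat x)$.

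By continuity, we can therefore write

$$\varphi(t+y)=g(t)+\psi_t(y)\qquad(t\in I,\ y\in U),$$

with $g$ continuous and nondecreasing, and $\psi_t(y)\in H'$. Because $\varphi$ is open, $g$ is strictly increasing. It follows that each $\psi_t$ is a homeomorphism from $U$ onto an open subset of $H'$.

*Step 3: Translates of slices map onto translates of slices.*

Let $t,t+r\in I$ with $r>0$ small, and put $r'=g(t+r)-g(t)$. If $y+K_r\subseteq U$, Step 1 gives

$$\psi_{t+r}(y+K_r)=\big(\psi_t(y)+K'_{r'}\big)\cap\psi_{t+r}(U).$$

The left side is nonempty and compact. The right side is relatively open in the connected set $\psi_t(y)+K'_{r'}$. So it is the whole of that set:

$$\psi_{t+r}(y+K_r)=\psi_t(y)+K'_{r'}. \tag{7}$$

The same reasoning gives $\psi_t(y-K_r)=\psi_{t+r}(y)-K'_{r'}$ whenever $y-K_r\subseteq U$.

Define the symmetric convex sets $Y_r=K_r-K_r$ and $Y'_r=K'_{r'}-K'_{r'}$. Composing the two identities and iterating, we obtain, for positive integers $j$,

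$$\psi_t(y+jY_r)=\psi_t(y)+jY'_r\qquad\text{whenever }y+jY_r\subseteq U. \tag{8}$$

*Step 4: Each $\psi_t$ is affine.*

Fix $y_0\in U$, and choose $\varepsilon>0$ so that $U$ contains the closed ball of radius $2\varepsilon$ around $y_0$. Let $n_r=\lfloor\varepsilon/(2\sqrt{r/\underline m})\rfloor$, which tends to infinity as $r\downarrow0$. The sets $n_rY_r$ lie in the ball of radius $\varepsilon$, and for small $r$ they contain a fixed ball around $0$.

By Blaschke's selection theorem, along some sequence $r\downarrow0$ they converge in the Hausdorff metric to a symmetric convex body $Q$. By (8) and uniform continuity, $n_rY'_r$ then converges to $Q'=\psi_t(y_0+Q)-\psi_t(y_0)$. So $Q'$ is compact, convex and symmetric. It has nonempty interior because $\psi_t$ is open.

Taking $j=\lfloor\theta n_r\rfloor$ in (8) and passing to the limit gives

$$\psi_t(y+\theta Q)=\psi_t(y)+\theta Q'\qquad(0<\theta\le1,\ \|y-y_0\|\le\varepsilon).$$

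Give $H$ and $H'$ the norms whose unit balls are $Q$ and $Q'$. Since $\psi_t$ is injective, the last display shows that it maps $y_0+Q/2$ isometrically onto $\psi_t(y_0)+Q'/2$. By Mankiewicz's theorem, $\psi_t$ is affine near $y_0$. As $U$ is connected, $\psi_t(y)=\Lambda_ty+\zeta_t$ on all of $U$, for some linear $\Lambda_t$ and some $\zeta_t\in H'$.

*Step 5: The map $\varphi$ is linear.*

For small $r$, equation (7) says that

$$(\Lambda_{t+r}-\Lambda_t)y+\Lambda_{t+r}K_r+\zeta_{t+r}-\zeta_t=K'_{g(t+r)-g(t)}$$

for all $y$ in an open set. A nonempty compact set is not invariant under a nonzero translation, so $\Lambda_{t+r}=\Lambda_t$. Thus $\Lambda_t$ is a constant $\Lambda$, and

$$\Lambda K_r+\zeta_{t+r}-\zeta_t=K'_{g(t+r)-g(t)}.$$

Distinct compact slices of $K'$ cannot be translates of each other, because one lies in the interior of the other. Hence, for each small $r$, the increment $g(t+r)-g(t)$ does not depend on $t$. The same is then true of $\zeta_{t+r}-\zeta_t$. By continuity, $g$ and $\zeta$ are affine.

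So $\varphi$ is locally affine. Since $D$ is connected and $\varphi(0)=0$, it is the restriction of a linear bijection $T$. By Step 2, $\mathbb E'Tz=\alpha\mathbb Ez$ for some $\alpha>0$.

*Step 6: $T1=\alpha$.*

Let $\beta=\alpha T^{-1}1$. Then $\mathbb E\beta=1$, so $\beta=1+y$ for some $y\in H$. Suppose $y\ne0$, and consider the plane of payoffs $z(t,\sigma)=t+\sigma y$. By Lemma 3, there are $m_0,m_1>0$ such that, near the origin,

$$t\ge m_1\sigma^2\ \Longrightarrow\ z(t,\sigma)\in K\ \Longrightarrow\ t\ge m_0\sigma^2.$$

Choose $\delta>0$ with $4m_1\delta<1$, small enough that these implications hold and $z(t,\sigma)\in D$ whenever $|t|\le\delta$ and $|\sigma|\le2\delta$.

On this rectangle $F(z)\cap F'(Tz)\ne\varnothing$, as both sets contain an observed frequency. By Lemma 1(i), $F(z)$ is a singleton almost everywhere along each line in direction $1$. Likewise, $F'(Tz)$ is a singleton almost everywhere along each line in direction $\beta$. By Fubini's theorem, both equal $\{f(t,\sigma)\}$ almost everywhere, for a measurable function $f$ with values in $[0,1]$.

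Recall that $G=\mathbb E$ on $K$ and $G=0$ on $-K$, and similarly in $M'$. For almost every $\sigma\in[0,\delta]$, integrating along the two directions gives

$$\int_{-\delta}^{\delta}f(t,\sigma)\,dt=G(\sigma y+\delta)-G(\sigma y-\delta)=\delta,$$

$$\int_{-\delta}^{\delta}f(t,\sigma+t)\,dt=\frac{G'(T(\sigma y+\delta\beta))-G'(T(\sigma y-\delta\beta))}{\alpha}=\delta.$$

The second line uses Step 1 and the fact that $z(\delta,\sigma+\delta)$ and $z(\delta,\delta-\sigma)$ lie in $K$.

Set $\tilde f=f-\mathbf 1_{t>0}$, so that both integrals vanish when $f$ is replaced by $\tilde f$. Integrating over $\sigma\in[0,\delta]$ and subtracting, we obtain

$$\iint_{|t|\le\delta}\operatorname{sgn}(t)\,\tilde f(t,\sigma)\,\big[\mathbf 1\{\sigma\text{ between }\delta\text{ and }\delta+t\}-\mathbf 1\{\sigma\text{ between }0\text{ and }t\}\big]\,d\sigma\,dt=0.$$

Where the second indicator is positive and $t\neq0$, we have $|t|>m_1\sigma^2$. There $\tilde f=0$, by Lemma 1(ii). Everywhere, $\operatorname{sgn}(t)\tilde f\le0$. This inequality is strict almost everywhere on $\{0<|t|<m_0\sigma^2\}$, because neither $z$ nor $-z$ lies in $K$ there. That region meets the support of the first indicator in a set of positive measure. The integral is therefore negative, a contradiction. Hence $\beta=1$.

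*Step 7: Values.*

We have $V'(Tx_1)=\alpha V(x_1)$. For $2\le m\le n$ and $x\in D^m$, the data and Lemma 1(i) give $F_1(x)\cap F'_1(Tx)\ne\varnothing$, where $T$ acts on each entry. Since $T(x_1+t)=Tx_1+\alpha t$, the function

$$t\mapsto V'\big(T(x_1+t),Tx_2,\dots,Tx_m\big)-\alpha V(x_1+t,x_2,\dots,x_m)$$

is constant on any interval on which $x_1+t\in D$.

Suppose all the $x_i$ lie in a sufficiently small neighborhood of a given point of $D$, or $D$ is closed under adding constants. Then we can lower $t$, without leaving $D$, until both $x_1+t\le x_2$ and $T(x_1+t)\le Tx_2$. At that point the first entry can be deleted in both models. Induction on $m$ proves (2). ∎

**Proof of Corollary 2.** Equation (2) says that $V'(Tx)=\alpha V(x)$ on an open set of payoff lists. Being convex, $V$ is differentiable at almost every such list. At a point of differentiability, every optimal rule $s$ satisfies $\mathbb E[zs_a]=\partial_{x_a}V(x)\cdot z$ for all $z\in L$, and similarly in $M'$. Differentiating the identity gives $\mathbb E'[(Tz)s'_a]=\alpha\mathbb E[zs_a]$. Gross payoffs are therefore proportional. Subtracting the net values in (2) yields $\kappa'(s')=\alpha\kappa(s)$. ∎
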